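\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MaxSP}{\ensuremath{\mathsf{MaxSP}}}
\newcommand{\MinSP}{\ensuremath{\mathsf{MinSP}}}
\newcommand{\OptSP}{\ensuremath{\mathsf{OptSP}}}
\newcommand{\MaxIP}{\textsf{MaxIP}}
\newcommand{\MinIP}{\textsf{MinIP}}
\newcommand{\SMaxIP}{\textsf{Sparse MaxIP}}
\newcommand{\SMinIP}{\textsf{Sparse MinIP}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\OPT}{OPT}

\title{A Simple Proof of Fine-Grained Completeness\\ for Optimization in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, Cassis, Fischer and K\"unnemann (APPROX 2021) proved that Sparse Maximum Inner Product is complete, under deterministic fine-grained reductions, for the class \MaxSP{} of problems of the form $\max_{x_1,\dots,x_k}\#\{(y_1,\dots,y_\ell):\phi\}$, and that Sparse Minimum Inner Product is complete for \MinSP{}.

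We give a short, self-contained proof. In place of hashing modulo primes and rounding, we pack the rarely used elements of the universe greedily into a few groups. Few pairs of objects meet in a group, and we evaluate those pairs directly. For all other pairs, the objective is a low-dimensional inner product plus a constant. The simpler argument also gives more:
\begin{itemize}
\item It preserves approximation factors exactly, whereas the original reduction turns a factor $c$ into $c+\varepsilon$. This answers a question of Bringmann et al.
\item It solves every problem in both classes \emph{deterministically} in time $O(m^{k+\ell-1}/\log^{1/3}m)$ on structures of size $m$. The original polylogarithmic speed-up is randomized.
\end{itemize}
\end{abstract}

\section{Introduction}

A completeness theorem concentrates the difficulty of a whole class in a single problem. For NP optimization, a classic example is the theory of \textsf{MaxSNP} due to Papadimitriou and Yannakakis~\cite{PY91}. Such a theorem can be read as evidence that the complete problem is hard, or as a way to turn one new algorithm into many. The second reading has gained weight with the recent refutations of several fine-grained hypotheses~\cite{AV26,Fischer26}. In either reading, it helps if the reduction is simple enough to check and to reuse. This paper gives such a reduction for optimization in P.

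\paragraph*{Previous Completeness Results in P}
Gao, Impagliazzo, Kolokolova and Williams~\cite{GIKW19} showed that Orthogonal Vectors is complete for model-checking first-order properties on sparse structures. Bringmann, Cassis, Fischer and K\"unnemann~\cite{BCFK21} proved the counterpart for optimization, and later classified the approximability of a large subclass of these optimization problems~\cite{BCFK22}. Both completeness proofs normalize the formula in several stages to reach a set problem, called the Hybrid Problem, and then shrink its universe by hashing. To our knowledge, the proof in~\cite{BCFK21} is the only earlier proof of the optimization theorem.

\paragraph*{The Optimization Classes}
The class $\MaxSP_{k,\ell}$ of~\cite{BCFK21} consists of the problems
\begin{equation}\label{eq:psi}
\psi=\max_{x_1,\dots,x_k}\#\{(y_1,\dots,y_\ell):\phi(x_1,\dots,x_k,y_1,\dots,y_\ell)\},
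\end{equation}
where $\phi$ is a fixed quantifier-free formula and the input is a relational structure of size $m$. Replacing $\max$ by $\min$ gives $\MinSP_{k,\ell}$. The unions over $k\ge2$ and $\ell\ge1$ are \MaxSP{} and \MinSP{}. Examples include furthest and closest pair in the Hamming metric, and finding an edge that lies in the most triangles. The running time to beat is $O(m^{k+\ell-1})$.

\paragraph*{(Sparse) Maximum Inner Product}
The complete problem comes in two input formats.

\begin{problem}[\MaxIP{} and \SMaxIP{}]
Given two lists of $n$ vectors in $\{0,1\}^d$, compute the largest inner product $\langle u,v\rangle$ with $u$ from the first list and $v$ from the second.\footnote{Lists may contain repetitions. If distinct nonzero vectors are required, give each list $O(\log n)$ coordinates of its own and write the index of each vector there. This changes no inner product and none of our bounds.} In \MaxIP{} the vectors are written out in full. In \SMaxIP{} only their one-entries are listed, and $m$ is the number of these entries.
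\end{problem}

The minimization versions are \MinIP{} and \SMinIP{}. The two sparse problems lie in $\MaxSP_{2,1}$ and $\MinSP_{2,1}$, respectively, by taking $\phi=E(x_1,y)\wedge E(x_2,y)$.

\subsection{Our Results}

Our main contribution is a new proof of the completeness theorem of~\cite{BCFK21}.

\begin{theorem}[Completeness]\label{thm:exact}
If \SMaxIP{} can be solved in time $O(m^{2-\delta})$ for some $\delta>0$, then there is $\delta'>0$ such that every $\MaxSP_{k,\ell}$ problem with $k\ge 2$ and $\ell\ge1$ can be solved in time $O(m^{k+\ell-1-\delta'})$. The same holds for \SMinIP{} and $\MinSP_{k,\ell}$. The reductions are deterministic.
\end{theorem}

The proof makes no distinction between exact and approximate computation, so Theorem~\ref{thm:exact} is the case $c=1$ of the following statement.

\begin{theorem}[Completeness, approximation preserving]\label{thm:approx}
Let $c\ge1$ and $0<\delta\le1$. If \SMaxIP{} can be $c$-approximated in time $O(m^{2-\delta})$, then every $\MaxSP_{k,\ell}$ problem with $k\ge2$ and $\ell\ge1$ can be $c$-approximated in time $O(m^{k+\ell-1-\delta/21})$. The same holds for \SMinIP{} and $\MinSP_{k,\ell}$. The reductions are deterministic.
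\end{theorem}

In~\cite{BCFK21} the resulting factor is $c+\varepsilon$, and Section~3 of that paper asks for a reduction without this loss. The $\varepsilon$ also disappears from their equivalence between the two input formats.

\begin{theorem}[Sparse versus moderate dimension]\label{thm:equiv}
Let $c\ge1$. There are $\gamma,\delta>0$ such that \MaxIP{} in dimension $n^\gamma$ can be $c$-approximated in time $O(n^{2-\delta})$ if and only if there is $\delta'>0$ such that \SMaxIP{} can be $c$-approximated in time $O(m^{2-\delta'})$. The same holds for minimization.
\end{theorem}

\paragraph*{Algorithms: A Deterministic Lower-Order Improvement}
To save a factor $s$, our reduction needs dimension $O(s^3)$, compared with $\widetilde O(s^4\log^2 n)$ in~\cite{BCFK21}. As noted in~\cite[Section~4.1]{BCFK21}, the factor $\log^2n$ is what forces their exact algorithm to be randomized. Without it, table lookup suffices.

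\begin{theorem}[Lower-order improvement]\label{thm:lower}
Every problem in $\MaxSP_{k,\ell}$ or $\MinSP_{k,\ell}$ with $k\ge2$ and $\ell\ge1$ can be solved exactly in deterministic time $O(m^{k+\ell-1}/\log^{1/3}m)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Relational Structures}
A structure consists of objects and of relations of arbitrary fixed arities, each given as a list of tuples. As in~\cite{BCFK21}, $m$ is the total number of tuples and there are $O(m)$ objects. Each variable may range over its own set of objects. The formula $\phi$ is a Boolean combination of \emph{atoms}, that is, of relations applied to variables. Constants in the $O$-notation may depend on $\phi$. We use the word RAM with $\Theta(\log m)$-bit words, and we write $[P]$ for the indicator of a statement $P$.

\paragraph*{Optimization and Approximation}
We write $\OptSP_{k,\ell}$ for $\MaxSP_{k,\ell}\cup\MinSP_{k,\ell}$ and $\OPT$ for the optimal value. A \emph{$c$-approximation} is a number in $[\OPT/c,\OPT]$ for maximization, and in $[\OPT,c\cdot\OPT]$ for minimization. If the search space is split into parts, then the best of the $c$-approximations for the parts is a $c$-approximation for the whole. Our reductions also accept bounded-error algorithms for the inner product problems: taking the median of $O(\log m)$ runs per call costs only a logarithmic factor.

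For $\ell\ge2$ no reduction is needed, since these problems can be solved exactly in time $O(m^{k+\ell-3/2})$. This is a result of~\cite{BCFK21}, and we include a short proof as Theorem~\ref{thm:two} in Appendix~\ref{app:two}. The main text therefore treats $\ell=1$.

\section{Technical Overview}\label{sec:overview}

Consider the problem of maximizing $|S_1\triangle S_2|$ over two families of sets of total size $m$. Suppose that we want to save a factor $s$ over quadratic time. There are only $m/s$ sets with more than $s$ elements, and each can be compared with all other sets in linear time, so assume that there are none. The objective is an inner product, since
\[
|S_1\triangle S_2|=|S_1\cap\overline{S_2}|+|\overline{S_1}\cap S_2|.
\]
The obstacle is that complements of sparse sets are too large to write down.

Call an element heavy if it lies in more than $m/s^2$ sets. There are at most $s^2$ heavy elements, so we can afford complements on them. Pack the other elements into $O(s^2)$ groups, each meeting $O(m/s^2)$ sets. If $S_2$ misses a group $G$, then $G$ contributes $|S_1\cap G|$ to the objective. If $S_1$ misses $G$, then it contributes $|S_2\cap G|$. In both cases the contribution depends on one set only, so it is easily encoded by $O(s)$ coordinates.

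If both sets meet $G$, we give up and count $0$ for this group. This is harmless for two reasons. First, we only underestimate, so no pair looks better than it is. Second, only $O(s^2\cdot(m/s^2)^2)=O(m^2/s^2)$ pairs are affected, and we can evaluate all of them directly in time $O(m^2/s)$. An optimal pair is thus either evaluated directly or represented exactly.

The argument uses nothing specific to symmetric differences. It works for any formula in which $x_1$ and $x_2$ interact only through $y$, and for minimization we overestimate instead. Atoms that mention both $x_1$ and $x_2$ matter for only $O(m)$ pairs. We avoid these pairs by cutting the instance into blocks.

\paragraph*{Comparison to Bringmann et al.'s Work}
The proof in~\cite{BCFK21} removes hyperedges, cross edges, parallel edges and unary predicates in four reductions, arriving at the Hybrid Problem. It then maps each element to its residues modulo many primes, bounds the error caused by collisions, and rescales and rounds the answer, with separate analyses for exact optimization, approximate maximization and approximate minimization. Our universe reduction (Lemma~\ref{lem:universe}) applies to the formula itself, and its errors never have to be estimated. As a result we need no Hybrid Problem, no gadget for parallel edges, no separate step for hyperedges, no primes and no rounding. Blocks are selected by a direct test rather than by ranking them, and the case $\ell\ge2$ needs no triangle counting. Their technical lemma is phrased for inner products of $k$ vectors. The completeness theorems concern pairs of vectors, and we work with pairs throughout.

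The preparatory steps are not ours. The baseline algorithm, the removal of high-degree objects, the split by unary predicates and the replacement of cross predicates by false all come from~\cite{GIKW19,BFK19,BCFK21}. Our use of blocks simplifies Step~2 of~\cite[Section~4.4]{BCFK21} and goes back to self-reductions such as that of~\cite{VW18}. That step also packs objects greedily by degree, but it packs the optimized objects, whereas we pack the counted ones. Separating frequent from rare elements is classical~\cite{AYZ97,YZ05}. One-sided errors are a feature of the Bloom filter used in~\cite{GIKW19}, and deterministically chosen maps with few collisions appear in~\cite{ABFK24,FKP24}. What we add is the observation that a single greedy partition, with a pessimistic value on collisions, is enough.

\section{The Reduction}\label{sec:reduction}

The following lemma is the general form of our reduction.

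\begin{lemma}\label{lem:main}
Let $\psi\in\MaxSP_{k,1}$ with $k\ge2$, let $c\ge1$, and let $1\le s\le m^{1/12}$ be an integer. Put $b=\lceil m^{1/3}\rceil$. Then $\psi$ can be $c$-approximated in deterministic time $O(m^k/s)$, plus $O(m^k/b^2)$ calls to a $c$-approximation algorithm for \MaxIP{} with $b$ vectors per list and dimension $O(s^3)$. The same holds for $\MinSP_{k,1}$ and \MinIP{}.
\end{lemma}

We derive the theorems from it in Section~\ref{sec:consequences}. We then fix notation in Section~\ref{sec:three}, give the universe reduction in Section~\ref{sec:universe}, and prove the lemma in Section~\ref{sec:proof}.

\subsection{Consequences}\label{sec:consequences}

The following proofs apply to maximization and minimization alike. By Theorem~\ref{thm:two} we may assume that $\ell=1$, and we may assume that $m$ is large.

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:approx}]
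We may assume that $\delta\le1$. Apply Lemma~\ref{lem:main} with $s=\lfloor m^{\delta/21}\rfloor$. Each call is a sparse instance of size $O(bs^3)$, so it takes time $O(b^{2-\delta}s^6)$. The total time is $O(m^k/s+m^ks^6/b^\delta)=O(m^{k-\delta/21})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given an algorithm for dimension $n^\gamma$, apply Lemma~\ref{lem:main} to the sparse problem with $s=\lfloor b^{\min\{\gamma,1\}/5}\rfloor$. The calls have dimension at most $b^\gamma$, so the total time is $O(m^2/s+m^2/b^\delta)$. Conversely, assume that $\delta'\le 1$. An instance of dimension $n^{\delta'/2}$ has sparse size $O(n^{1+\delta'/2})$, so the sparse algorithm handles it in time $O(n^{2-\delta'^2/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:main} with $c=1$ and $s=\Theta(\log^{1/3}m)$, where the constant is small enough that the dimension satisfies $d\le\frac12\log_2b$. Each list then has at most $\sqrt b$ distinct vectors. We find them with a table and try all pairs, in time $O(bd)$ per call. The total time is $O(m^k/s+m^kd/b)=O(m^k/s)$.
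\end{proof}

\subsection{Three-Variable Instances}\label{sec:three}

Suppose that all but three variables of a formula have been fixed. Rename the remaining ones $x_1,x_2,y$, and let them range over disjoint copies $X_1,X_2,Y$ of their domains. The \emph{scope} of an atom is the set of remaining variables that occur in it. Atoms with empty scope are replaced by their truth values. For every other atom, one pass over its relation lists the assignments to its scope that make it true. We call these assignments \emph{records}. In time $O(m)$ we thus obtain a \emph{three-variable instance} with $O(m)$ objects and records, and we put
\[
\Val(x_1,x_2)=\#\{y\in Y:\phi(x_1,x_2,y)\}.
\]
The \emph{degree} of an object is the number of records containing it, so the degrees sum to $O(m)$. An object $x\in X_1\cup X_2$ \emph{touches} $y\in Y$ if some record contains both, and it touches a set if it touches one of its elements. Values can be computed directly as follows; the routine proof is in Appendix~\ref{app:baseline}.

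\begin{lemma}[Baseline]\label{lem:baseline}
After $O(m)$ preprocessing time, we can compute
\begin{enumerate}
\item[(a)] the value of a given pair $(x_1,x_2)$ in time $O(1+\deg x_1+\deg x_2)$, and
\item[(b)] the values of all pairs containing a given object $x\in X_1\cup X_2$ in time $O(m)$.
\end{enumerate}
\end{lemma}

\begin{definition}
A three-variable instance is \emph{$s$-plain} if every atom has scope $\{y\}$, $\{x_1,y\}$ or $\{x_2,y\}$, and every object in $X_1\cup X_2$ has degree at most $s$.
\end{definition}

In a plain instance, let $\alpha(x_1,y)$ be the vector of truth values of the atoms with scope $\{x_1,y\}$. It takes $O(1)$ possible values, and it is $0$ unless $x_1$ touches $y$. Let $\phi_a(x_2,y)$ be the formula obtained from $\phi$ by substituting the vector $a$ for these atoms.

\subsection{Universe Reduction}\label{sec:universe}

\begin{lemma}[Universe Reduction]\label{lem:universe}
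Given an $s$-plain instance, we can compute in deterministic time $O(ms^3+m^2/s^2)$ an integer $L\ge0$, vectors $u(x_1),v(x_2)\in\{0,1\}^{d}$ for all $x_1\in X_1$ and $x_2\in X_2$ with $d=O(s^3)$, and a list $P$ of $O(m^2/s^2)$ pairs, such that $W(x_1,x_2):=L+\langle u(x_1),v(x_2)\rangle$ satisfies:
\begin{enumerate}
\item $W=\Val$ on all pairs outside $P$.
\item $W\le\Val$ on all pairs.
\end{enumerate}
The same holds with $W\ge\Val$ in Property~2.
\end{lemma}

\begin{proof}
\emph{Grouping.} Let $T=m/s^2$, and call $y\in Y$ \emph{heavy} if $\deg y>T$. Add the other elements of $Y$ to a group one at a time, and start a new group whenever the total degree of the current one exceeds $T$. There are $O(s^2)$ heavy elements and $O(s^2)$ groups. Each group has total degree at most $2T$, so at most $2T$ objects touch it. Let $P$ list the pairs $(x_1,x_2)$ that touch a common group. Its length is $O(s^2T^2)=O(m^2/s^2)$.

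\medskip\noindent
\emph{The estimate.} For a group $G$, put $\Val_G(x_1,x_2)=\#\{y\in G:\phi(x_1,x_2,y)\}$. We allow either argument to be a dummy object $\bot$ that occurs in no record. If $x_i$ does not touch $y$, then replacing $x_i$ by $\bot$ does not change $\phi(x_1,x_2,y)$. Since $x_1$ and $x_2$ together touch at most $2s$ elements, $\Val_G(x_1,x_2)$ is within $2s$ of $\Val_G(\bot,\bot)$. Hence, for all arguments including $\bot$,
\begin{equation}\label{eq:range}
L_G\le\Val_G(x_1,x_2)\le L_G+4s,\qquad\text{where }L_G:=\max\{0,\Val_G(\bot,\bot)-2s\}.
\end{equation}
Set $p=0$ if we want $W\le\Val$, and $p=4s$ if we want $W\ge\Val$. Define
\[
W_G(x_1,x_2)=
\begin{cases}
\Val_G(x_1,\bot)&\text{if $x_2$ does not touch $G$,}\\
\Val_G(\bot,x_2)&\text{if $x_2$ touches $G$ and $x_1$ does not,}\\
L_G+p&\text{if both touch $G$,}
\end{cases}
\]
and
\[
W(x_1,x_2)=\sum_{y\text{ heavy}}[\phi(x_1,x_2,y)]+\sum_GW_G(x_1,x_2),\qquad L=\sum_GL_G.
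\]
In the first two cases $W_G=\Val_G$, which gives Property~1. In the third case, \eqref{eq:range} shows that $W_G$ errs in the chosen direction, which gives Property~2.

\medskip\noindent
\emph{The vectors.} It remains to write $W-L$ as an inner product. For a heavy element $y$, and for a group $G$ with $t_i=[x_i\text{ touches }G]$, we have
\begin{align*}
[\phi(x_1,x_2,y)]&=\sum_a\,[\alpha(x_1,y)=a]\cdot[\phi_a(x_2,y)],\\
W_G-L_G&=\bigl(\Val_G(x_1,\bot)-L_G\bigr)\cdot(1-t_2)\\
&\qquad+(1-t_1)\cdot\bigl(t_2\,(\Val_G(\bot,x_2)-L_G)\bigr)+t_1\cdot(p\,t_2).
\end{align*}
Thus $W-L$ is a sum of $O(s^2)$ products $f(x_1)\cdot g(x_2)$. In each product, one of the two functions takes values in $\{0,1\}$ and, by~\eqref{eq:range}, the other takes values in $\{0,\dots,4s\}$. Give each product $4s$ coordinates. Encode the Boolean factor by repeating it $4s$ times, and encode the other factor in unary, padded with zeros. The inner product of the two encodings equals the product. Concatenating the encodings gives $u(x_1)$ and $v(x_2)$.

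The groups and the numbers $\Val_G(\bot,\bot)$ take time $O(m)$, and $P$ is listed group by group. For each $x\in X_1\cup X_2$, we obtain all its factors from those of $\bot$ by scanning its at most $s$ records. Writing its vector takes time $O(s^3)$.
\end{proof}

\subsection{Reducing Formulas to Inner Products}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Enumerate the $O(m^{k-2})$ choices for all but two of the maximized variables. It suffices to $c$-approximate $\OPT=\max\Val(x_1,x_2)$ in each resulting three-variable instance, using time $O(m^2/s)$ and $O(m^2/b^2)$ calls. The algorithm collects \emph{candidate} values and returns the largest.

\medskip\noindent
\textbf{Step 1: Removing High Degrees.} There are $O(m/s)$ objects in $X_1\cup X_2$ of degree greater than $s$. For each of them, evaluate all pairs containing it by Lemma~\ref{lem:baseline}(b), keep these values as candidates, and delete the object. Each remaining pair can be evaluated in time $O(s)$ by Lemma~\ref{lem:baseline}(a).

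\medskip\noindent
\textbf{Step 2: Removing Unary Atoms.} Partition each $X_i$ according to the truth values of the atoms with scope $\{x_i\}$. Treat each of the $O(1)$ pairs of parts separately, replacing these atoms by constants.

\medskip\noindent
\textbf{Step 3: Removing Cross Atoms.} Call a pair $(x_1,x_2)$ \emph{linked} if some record contains both objects. There are $O(m)$ linked pairs. Replace by false every atom whose scope contains both $x_1$ and $x_2$. The result is an $s$-plain instance, whose value $\Val^\circ$ agrees with $\Val$ on all unlinked pairs.

\medskip\noindent
\textbf{Step 4: Calling the Oracle.} Apply Lemma~\ref{lem:universe} to the plain instance, and keep $\Val(x_1,x_2)$ as a candidate for each pair in $P$. Cut $X_1$ and $X_2$ into $O(m/b)$ blocks of size at most $b$. For each pair of blocks $B_1\subseteq X_1$ and $B_2\subseteq X_2$:
\begin{itemize}
\item If $B_1\times B_2$ contains a linked pair, keep $\Val(x_1,x_2)$ as a candidate for every pair in $B_1\times B_2$.
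\item Otherwise, call the \MaxIP{} algorithm on $u(B_1)$ and $v(B_2)$, padded to length $b$ by repetition. If it returns $z$, keep $L+z$ as a candidate.
\end{itemize}

\noindent
\emph{Correctness.} No candidate exceeds $\OPT$. This is clear for the directly evaluated ones. A call involves only unlinked pairs, on which $W\le\Val^\circ=\Val$, so $L+z\le\OPT$ as well. Now consider an optimal pair. If it is evaluated directly, then $\OPT$ is a candidate. Otherwise it lies outside $P$ and takes part in a call, so $W=\Val^\circ=\Val=\OPT$ on this pair. Since $L\ge0$, that call yields
\[
L+z\ge L+(\OPT-L)/c\ge\OPT/c.
\]
For minimization, use $W\ge\Val^\circ$ and \MinIP{}, and return the smallest candidate. Then no candidate is below $\OPT$, and an optimal pair yields either the candidate $\OPT$ or a candidate $L+z\le L+c(\OPT-L)\le c\cdot\OPT$.

\medskip\noindent
\emph{Running time.} Step~1 takes time $O(m^2/s)$, Steps~2 and~3 take time $O(m)$, and Lemma~\ref{lem:universe} takes time $O(ms^3+m^2/s^2)$. One pass over the records marks the $O(m)$ block pairs that contain a linked pair. Hence Step~4 evaluates $O(m^2/s^2+mb^2)$ pairs, in time $O(s)$ each. It makes $O(m^2/b^2)$ calls, each with an input of size $O(bs^3)$. The total is $O(m^2/s+m^{5/3}s^3)$, which is $O(m^2/s)$ because $s\le m^{1/12}$.
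\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFK24}
A.~Abboud, K.~Bringmann, N.~Fischer, and M.~K\"unnemann.
The time complexity of fully sparse matrix multiplication.
In \emph{SODA}, 2024. arXiv:2309.06317.

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{AYZ97}
N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles.
\emph{Algorithmica}, 17(3):209--223, 1997.

\bibitem{BCFK21}
K.~Bringmann, A.~Cassis, N.~Fischer, and M.~K\"unnemann.
Fine-grained completeness for optimization in P.
In \emph{APPROX/RANDOM}, 2021. Section numbers refer to arXiv:2107.01721.

\bibitem{BCFK22}
K.~Bringmann, A.~Cassis, N.~Fischer, and M.~K\"unnemann.
A structural investigation of the approximability of polynomial-time problems.
In \emph{ICALP}, 2022. arXiv:2204.11681.

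\bibitem{BFK19}
K.~Bringmann, N.~Fischer, and M.~K\"unnemann.
A fine-grained analogue of Schaefer's theorem in P: Dichotomy of $\exists^k\forall$-quantified first-order graph properties.
In \emph{CCC}, 2019.

\bibitem{Fischer26}
N.~Fischer.
The hyperclique hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem{FKP24}
N.~Fischer, P.~Kaliciak, and A.~Polak.
Deterministic 3SUM-hardness.
In \emph{ITCS}, 2024. arXiv:2310.12913.

\bibitem{GIKW19}
J.~Gao, R.~Impagliazzo, A.~Kolokolova, and R.~Williams.
Completeness for first-order properties on sparse structures with algorithmic applications.
\emph{ACM Trans. Algorithms}, 15(2), 2019.

\bibitem{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J. Comput. Syst. Sci.}, 43(3):425--440, 1991.

\bibitem{VW18}
V.~Vassilevska Williams and R.~Williams.
Subcubic equivalences between path, matrix, and triangle problems.
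\emph{J. ACM}, 65(5), 2018.

\bibitem{YZ05}
R.~Yuster and U.~Zwick.
Fast sparse matrix multiplication.
\emph{ACM Trans. Algorithms}, 1(1):2--13, 2005.

\end{thebibliography}

\appendix

\section{Baseline Algorithm}\label{app:baseline}

As in~\cite{GIKW19,BCFK21}, we start from a default count and correct it.

\begin{proof}[Proof of Lemma~\ref{lem:baseline}]
Store with each object the records that contain it, and with each $y$ the truth values of the atoms with scope $\{y\}$. For each of the $O(1)$ truth assignments $\beta$ to the atoms that do not mention $y$, compute the number $N_\beta$ of elements $y\in Y$ that satisfy $\phi$ when these atoms are set to $\beta$ and all atoms mentioning $y$ together with another variable are set to false. This takes time $O(m)$.

(a) Scan the records of $x_1$ and $x_2$, skipping those that contain any other object of $X_1\cup X_2$. The remaining records determine the assignment $\beta$ that holds at $(x_1,x_2)$. An element $y$ that occurs in none of them is accounted for correctly in $N_\beta$. For each of the at most $\deg x_1+\deg x_2$ other elements, the scan reveals the truth values of all atoms at $(x_1,x_2,y)$. We collect these in a reusable array indexed by $Y$ and correct $N_\beta$ accordingly.

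(b) Assume by symmetry that $x\in X_1$, and substitute $x$ for $x_1$ in all atoms. In time $O(m)$ this gives an instance in which $x$ has degree $0$. Applying (a) to that instance for every $x_2$ takes total time $O(m)$.
\end{proof}

\section{Two or More Counting Variables}\label{app:two}

\begin{theorem}[{\cite{BCFK21}}]\label{thm:two}
Every $\OptSP_{k,\ell}$ problem with $k\ge1$ and $\ell\ge2$ can be solved exactly in deterministic time $O(m^{k+\ell-3/2})$.
\end{theorem}

\begin{proof}
Enumerate the $O(m^{k+\ell-3})$ choices for all variables other than $x_k,y_{\ell-1},y_\ell$, and rename these three $x_1,x_2,y$. It suffices to compute all row sums $\sum_{x_2}\Val(x_1,x_2)$ of a three-variable instance in time $O(m^{3/2})$. Adding these sums over the choices of $y_1,\dots,y_{\ell-2}$ then gives the objective value of every $k$-tuple.

Run Steps~1--3 of Section~\ref{sec:proof} with $s=\lceil\sqrt m\rceil$, adding the value of each pair removed in Step~1 to its row sum. In each part from Step~2, list the $O(m)$ linked pairs without repetition, using radix sort. For each of them, add $\Val-\Val^\circ$ to its row sum, using Lemma~\ref{lem:baseline}(a). All this takes time $O(m^2/s+ms)=O(m^{3/2})$.

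It remains to add the row sums of the plain instance. For each $y$ and $a$, compute
\[
N(y,a)=\#\{x_2\in X_2:\phi_a(x_2,y)\}.
\]
This takes time $O(1+\deg y)$, because all $x_2$ that do not touch $y$ give the same truth value. Now
\[
\sum_{x_2}\Val^\circ(x_1,x_2)=\sum_yN\bigl(y,\alpha(x_1,y)\bigr).
\]
The right-hand side differs from $\sum_yN(y,0)$ only in the terms for which $x_1$ touches $y$, so all these sums are obtained in total time $O(m)$.
\end{proof}

\end{document}
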